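\documentclass[11pt, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\Qbar}{\overline{\mathbf{Q}}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Eis}{\mathrm{Eis}_{\mathcal{M},n}}
\newcommand{\rD}{r_{\mathcal{D}}}
\newcommand{\HD}{H_{\mathcal{D}}}
\newcommand{\HM}{H_{\mathcal{M}}}
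\newcommand{\dbar}{\overline{\partial}}
\newcommand{\dom}{\mathfrak{D}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the regulator formula for Siegel varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cauchi, Lemma and Rodrigues Jacinto expressed the Beilinson regulator of certain motivic classes on Siegel varieties, paired with a cusp form, as an integral over a Shimura subvariety. Their proof rests on a description of Deligne--Beilinson cohomology by tempered currents. We give a short proof which uses neither tempered currents nor toroidal compactifications. The Poincar\'e--Lelong formula on the deformation to the normal cone reduces the statement to Fubini's theorem, and the Schwarz lemma gives the convergence of the integrals.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Beilinson's conjectures \cite{Bei} predict that special values of $L$-functions are computed by regulators of motivic cohomology classes. On a Shimura variety, a standard way to test them is to push modular units forward from a Shimura subvariety, to pair the regulator of the resulting class with a cusp form, and to recognise a Rankin--Selberg integral. For a compact variety, the passage from the pairing to the integral would be the adjunction between push-forward and pullback. For a non-compact one it needs an argument. The currents which compute Deligne--Beilinson cohomology in \cite{Jan} act on forms that are smooth on a compactification, and non-holomorphic cusp forms are not known to give such forms.

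Kings \cite{Kin} and Lemma \cite{Lem} approached this problem through approximation by compactly supported forms. As explained in \cite[\S 1.2]{BCLR}, this loses control of Hodge types and leaves a gap. Burgos Gil, Cauchi, Lemma and Rodrigues Jacinto \cite{BCLR} closed the gap with their theory of tempered currents, which is the only complete method we know of. It was applied to Siegel varieties of almost any genus by Cauchi, Lemma and Rodrigues Jacinto \cite{CLR}, and to Picard modular surfaces by Shi \cite{Shi}. In this note we prove the main theorem of \cite{CLR} without it.

Let $\GG=\GSp_{2n}$ with $n\geq 2$, and let $X=\Sh_\GG(U)$ be the Siegel variety of neat level $U$, of dimension $d=n(n+1)/2$. Put $\eps=1$ if $d$ is even and $\eps=2$ if $d$ is odd, and set
\[ c=\tfrac12(d+1-\eps),\qquad t=c+\eps,\qquad\text{so that}\quad t+c=d+1. \]
For almost all $n$, the paper \cite{CLR} constructs a Shimura subvariety $\iota:Y=\Sh_\HH(V)\hookrightarrow X$ of codimension $c$ with $\eps$ projections to modular curves. Pulling back a modular unit along each projection gives $u_k\in\mathcal{O}(Y)^\times\otimes\Qbar$ for $1\le k\le\eps$. The push-forward of $u_1$, resp.\ of $u_1\cup u_2$, is a class $\Eis\in\HM^{d+1}(X,\Qbar(t))$. Put
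\begin{equation}\label{xi}
\xi=\begin{cases}\log|u_1| & \text{if }\eps=1,\\
\log|u_1|\; i\,d\arg u_2-\log|u_2|\; i\,d\arg u_1 & \text{if }\eps=2.\end{cases}
\end{equation}
Let $\rD$ be Beilinson's regulator, and let $\omega_\Psi$ be the harmonic $d$-form on $X$ attached to a cusp form $\Psi$ as in \S\ref{test}. The following is \cite[Theorems 1.1 and 3.12]{CLR}.

\begin{theorem}\label{main}
Represent Deligne--Beilinson classes by pairs $(\phi,\alpha)$ of logarithmic forms, as in \S\ref{DB}. The rule $(\phi,\alpha)\mapsto(2\pi i)^{-c}\int_X\alpha\wedge\omega_\Psi$ defines a linear form
\[ \langle\;\,,\omega_\Psi\rangle:\HD^{d+1}(X/\R,\R(t))\otimes_\Q\Qbar\longrightarrow\CC\otimes_\Q\Qbar, \]
and
\[ \langle\rD(\Eis),\omega_\Psi\rangle=\int_Y\xi\wedge\iota^*\omega_\Psi. \]
All these integrals converge absolutely.
\end{theorem}

The idea is to avoid writing down any representative of $\rD(\Eis)$. The same rule defines a linear form for every smooth $d$-dimensional variety which is proper over $X$. By the Poincar\'e--Lelong formula, these linear forms sum to zero over a principal divisor in a variety of dimension $d+1$. On the deformation to the normal cone, this relation replaces $\iota$ by a section of a projective bundle over $Y$. The units extend to that bundle, and the formula becomes Fubini's theorem.

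Both proofs start from Burgos' logarithmic forms \cite{Bur94} and from the rapid decay of cusp forms. The proof in \cite{BCLR, CLR} then needs comparison theorems for slowly increasing forms and for tempered currents, the latter proved with a Bochner--Martinelli homotopy on Fr\'echet spaces of rapidly decreasing forms. It also needs Deligne homology, the compatibility of the regulator with push-forward, the description of push-forward on tempered currents, and compatible toroidal compactifications of $X$ and $Y$. None of these is used here. We solve no $\dbar$-equation, and our only estimate, Lemma \ref{conv}, involves no derivative of $\omega_\Psi$.

The tools we use instead are classical. Reducing a closed embedding to a zero section is the method of Baum, Fulton and MacPherson \cite{BFM} for the Riemann--Roch theorem. Its combination with the Poincar\'e--Lelong formula is familiar from the theory of Bott--Chern classes, see for instance \cite{BL, CGL}. The use of the Schwarz lemma on short loops around the boundary goes back to Borel, see \cite{Bor} and \cite[Lemma 4.5]{Sch}. Our contribution is the observation that they suffice for Theorem \ref{main}.

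As in \cite[Theorem 1.2]{CLR}, the Kronecker limit formula turns the result into a Rankin--Selberg integral. The notation is explained in \S\ref{classes} and \S\ref{adelic}.

\begin{theorem}\label{mainadelic}
Suppose that $n\equiv0,3\pmod 4$ and that $u_1$ is the pullback of the modular unit $u(\Phi_f)$. Then
\[ \langle\rD(\Eis),\omega_\Psi\rangle=C_V\int_{\HH(\Q)Z_\GG(\A)\backslash\HH(\A)}E(h_1,\Phi,0)\,(A.\Psi)(h)\,dh, \]
where $A\in\mathcal{U}(\mathfrak{g}_\CC)$ and $C_V$ is a volume factor.
\end{theorem}

The unfolding of these integrals in \cite[\S 4]{CLR} is a separate question, which we do not discuss.

\section{Preliminaries}

This section fixes the setting, which is that of \cite[\S 2]{CLR}. A \emph{variety} is a smooth, quasi-projective and equidimensional scheme over $\Q$. Differential forms and integrals refer to its complex points.

\subsection{Groups and Shimura varieties}

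Fix one of the subgroups $\HH\subset\GG$ of \cite[\S 2.1]{CLR}. It is a fibre product, over the similitude character, of symplectic similitude groups, the first $\eps$ of which are $\GL_2$. As in \cite[\S 2.3]{CLR}, the neat levels $U$ and $V$ are chosen so that $\iota:Y\to X$ is a closed embedding of codimension $c$. The first $\eps$ factors of $\HH$ give morphisms $\mathrm{pr}_k$ from $Y$ to modular curves.

Write $\|\cdot\|$ for the operator norm of a matrix. We realise the Siegel space as the bounded convex domain
\[ \dom=\{W\in M_n(\CC)\;:\;{}^tW=W,\ \|W\|<1\}, \]
and give it an $\Sp_{2n}(\R)$-invariant hermitian metric. The stabiliser of $0$ is a maximal compact subgroup $K_\infty$. The manifold $X(\CC)$ is a finite disjoint union of quotients $\Gamma\backslash\dom$, where $\Gamma\subset\Sp_{2n}(\Q)$ is arithmetic and torsion free. In particular $\Gamma$ acts freely, and the entries of its elements have bounded denominators.

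\subsection{Motivic cohomology classes}\label{classes}

A closed embedding of varieties $j:T\to Z$ of codimension $c$ has a Gysin map $j_*:\HM^{k}(T,\Q(r))\to\HM^{k+2c}(Z,\Q(r+c))$. We use its two standard properties \cite[Proposition 1.19(1) and Corollary 1.22]{Deg}.
\begin{itemize}
\item[(M1)] If a smooth closed subvariety $Z'\subset Z$ is transverse to $T$, then $(j_*b)|_{Z'}=j'_*(b|_{T\cap Z'})$, where $j':T\cap Z'\to Z'$ is the inclusion. This class is zero if $T\cap Z'$ is empty.
\item[(M2)] For a class $b$ on $Z$, one has $j_*j^*b=b\cup j_*1$.
\end{itemize}

\begin{definition}[{\cite[\S 2.3]{CLR}}]\label{eis}
Let $u_k\in\mathcal{O}(Y)^\times\otimes\Qbar=\HM^1(Y,\Qbar(1))$ be the pullback by $\mathrm{pr}_k$ of a modular unit. Set $a=u_1$ if $\eps=1$ and $a=u_1\cup u_2$ if $\eps=2$. Then $\Eis=\iota_*a$.
\end{definition}

The choice of units matters only for Theorem \ref{mainadelic}, for which we fix an embedding $\Qbar\subset\CC$. Let $\Phi_f$ be a $\Qbar$-valued Schwartz--Bruhat function on $\A_f^2$ vanishing at the origin, and put $\Phi=e^{-\pi(x^2+y^2)}\otimes\Phi_f$. With $\mathbf{B}_2\subset\GL_2$ the upper triangular subgroup, consider the meromorphic continuation of
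\[ E(g,\Phi,s)=\sum_{\gamma\in\mathbf{B}_2(\Q)\backslash\GL_2(\Q)}|\det g|^s\int_{\A^\times}\Phi((0,y)\gamma g)\,|y|^{2s}\,d^\times y. \]
The Kronecker limit formula \cite[Corollary 5.6]{PS} provides a modular unit $u(\Phi_f)$ with
\begin{equation}\label{KLF}
\log|u(\Phi_f)(g)|=E(g,\Phi,0).
\end{equation}

\section{Archimedean regulators}

After recalling the standard facts that we need on cusp forms and on Deligne--Beilinson cohomology, we prove a convergence lemma. We then construct the pairing and compute it.

\subsection{Test vectors}\label{test}

Let $\pi=\pi_\infty\otimes\pi_f$ be a cuspidal automorphic representation of $\GG(\A)$ with trivial central character, where $\pi_\infty$ is a discrete series with the infinitesimal character of the trivial representation. Let $\Psi=\Psi_\infty\otimes\Psi_f\in\pi_\infty\otimes\pi_f^U$, with $\Psi_\infty$ of highest weight in a minimal $K_\infty$-type $\tau$. Write $\mathfrak{p}^\pm$ for the holomorphic and antiholomorphic tangent spaces of $\dom$ at $0$. The type $\tau$ occurs once in $\bigwedge^p\mathfrak{p}^+\otimes\bigwedge^q\mathfrak{p}^-$ for a unique pair $(p,q)$ with $p+q=d$; let $X_\tau$ be a highest weight vector there. Let $\omega=\omega_\Psi$ be the $K_\infty$-map which sends $X_\tau$ to $\Psi$ and kills the other $K_\infty$-types. It is a closed $(p,q)$-form on $X$ \cite[II.3.1 and II.5.3]{BW}.

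As in \cite[\S 3.7]{CLR}, we take $(p,q)=(\frac d2,\frac d2)$ if $\eps=1$ and $(p,q)=(\frac{d\pm1}2,\frac{d\mp1}2)$ if $\eps=2$; see Remark \ref{compare} for the other types. Since $\omega$ is closed and of pure type, we have
\begin{equation}\label{type}
\partial\omega=\dbar\omega=0,\qquad p\geq c,\qquad q\geq c.
\end{equation}
For $x\in\Gamma\backslash\dom$, put $\mathrm{ht}(x)=\inf\{\|g\|: g\in\Sp_{2n}(\R),\ x=\Gamma g\cdot0\}$. In an invariant frame the coefficients of $\omega$ are cusp forms. These decrease faster than any power of $\|g\|$ on Siegel sets \cite[I.2.18]{MW}, and finitely many rational translates of a Siegel set cover $\Gamma\backslash\Sp_{2n}(\R)$. So the pointwise norm of $\omega$ satisfies
\begin{equation}\label{decay}
|\omega|(x)=O(\mathrm{ht}(x)^{-N})\qquad\text{for every }N.
\end{equation}
The proof of Theorem \ref{main} uses nothing about $\omega$ except \eqref{type} and \eqref{decay}.

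\subsection{Deligne--Beilinson cohomology}\label{DB}

Let $Z$ be a variety. Consider smooth compactifications $\overline Z$ whose boundary $D$ is a simple normal crossing divisor, given locally by $z_1\cdots z_k=0$. A smooth form on $Z$ is \emph{logarithmic} if, locally on some such $\overline Z$, it lies in the algebra generated by the smooth forms on $\overline{Z}$ and by
\[ \log|z_j|,\qquad dz_j/z_j,\qquad d\bar z_j/\bar z_j\qquad(j\le k). \]
These forms make up a bigraded algebra $E^*(Z)$, stable under $\partial$, $\dbar$, complex conjugation and pullback by morphisms. Let $F^r$ be the sum of the components of holomorphic degree at least $r$. Put $\R(r)=(2\pi i)^r\R$ and $\pi_r(\phi)=\frac12(\phi+(-1)^r\bar\phi)$.

By Burgos \cite{Bur94, Bur97}, $E^*(Z)$ computes the cohomology of $Z(\CC)$ with its real structure and Hodge filtration. Hence $\HD^k(Z,\R(r))$ is, functorially in $Z$, the space of pairs
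\[ (\phi,\alpha)\in F^rE^k(Z)\oplus E^{k-1}_{\R(r-1)}(Z),\qquad d\phi=0,\quad d\alpha=\pi_{r-1}\phi, \]
modulo the pairs $(d\psi,\pi_{r-1}\psi-d\beta)$ with $\psi\in F^rE^{k-1}(Z)$ and $\beta\in E^{k-2}_{\R(r-1)}(Z)$. The group $\HD^k(Z/\R,\R(r))$ is the subspace fixed by the de Rham involution. The product with a class of twist $r'$ is
\begin{equation}\label{cup}
(\phi,\alpha)\cup(\phi',\alpha')=\big(\phi\wedge\phi',\ \alpha\wedge\pi_{r'}\phi'+(-1)^k\pi_r\phi\wedge\alpha'\big).
\end{equation}
This is Beilinson's product on the usual three-term cone \cite[\S 3]{EV}, in which $(\phi,\alpha)$ corresponds to $(\pi_r\phi,\phi,\alpha)$.

We use the following properties of the regulator $\rD:\HM^k(Z,\Q(r))\to\HD^k(Z/\R,\R(r))$; see \cite[\S 2]{Bei} and \cite[\S 2]{DS}.
\begin{itemize}
\item[(R1)] It commutes with pullbacks and cup products.
\item[(R2)] It sends a unit $u$ to $(d\log u,\log|u|)$.
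\item[(R3)] It refines the cycle class. That is, for a closed embedding $j:T\to Z$ of codimension $c$, the first component of $\rD(j_*1)$ represents $(2\pi i)^c$ times the Poincar\'e dual of $T$.
\end{itemize}
By (R1), (R2) and \eqref{cup}, the regulator of the class $a$ of Definition \ref{eis} is represented by a pair $(\xi',\xi)$ with $\xi$ as in \eqref{xi}.

\subsection{Convergence}

\begin{lemma}\label{conv}
Let $f:Z\to X$ be a proper morphism of varieties, and let $\beta\in E^*(Z)$ be such that $\beta\wedge f^*\omega$ has top degree. Then $\beta\wedge f^*\omega$ is absolutely integrable. So is $\log|\lambda|\,\beta\wedge f^*\omega$, for any rational function $\lambda$ which is non-zero on each component of $Z$.
\end{lemma}

\begin{proof}
Choose $(\overline Z,D)$ on which $\beta$ is logarithmic. Blowing up $\overline Z$ and replacing $Z$ by its preimage affects neither the properness of $f$ nor the integrals. So we may assume that the union of $D$ and the support of $\operatorname{div}\lambda$ has normal crossings. By compactness it suffices to treat the region $|z_j|\le\frac12$ of a unit polydisc $\Delta^m\subset\overline Z$, in which $D=\{z_1\cdots z_k=0\}$ and $\lambda$ is a unit times a Laurent monomial. The case $k=0$ is clear, since $\log|z_j|$ is locally integrable. Suppose that $k\geq1$, and put $L=\max_{j\le k}\big|\log|z_j|\big|$.

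For $j\le k$ write $z_j=e^{2\pi iw_j}$, with $w_j$ in the upper half plane $\mathfrak{H}$. Then $f$ lifts to a holomorphic map $\tilde f:\mathfrak{H}^k\times\Delta^{m-k}\to\dom$, and the translation $w_j\mapsto w_j+1$ changes $\tilde f$ into $\gamma_j\tilde f$ for some $\gamma_j\in\Gamma$. By the Schwarz lemma, holomorphic maps from $\Delta\simeq\mathfrak{H}$ to $\dom$ are uniformly Lipschitz for the invariant metrics: move a point and its image to the origins and apply Cauchy's inequality. So in our region, for the invariant norm,
\begin{equation}\label{schwarz}
|\partial\tilde f/\partial w_j|=O(1/\operatorname{Im}w_j)\quad(j\le k),\qquad|\partial\tilde f/\partial z_j|=O(1)\quad(j>k).
\end{equation}

Each $\gamma_j$ has infinite order. Otherwise $\gamma_j=1$, and with the other variables fixed, $\tilde f$ is a bounded holomorphic function of $z_j\in\Delta\smallsetminus\{0\}$. It extends to $z_j=0$, where its value is its mean over a circle and so lies in the convex set $\dom$. Thus $f(z)$ converges in $X$ as $z$ tends to a point of $D$, which contradicts properness.

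Given $z$, choose $j\le k$ with $2\pi\operatorname{Im}w_j=L$. By \eqref{schwarz}, the distinct elements $\gamma_j^\nu$ with $0\le\nu\le L$ move the corresponding value of $\tilde f$ by a bounded distance. After conjugating them in $\Gamma$, we see that $\Gamma\cap g\Omega g^{-1}$ has more than $L$ elements whenever $f(z)=\Gamma g\cdot0$, where $\Omega\subset\Sp_{2n}(\R)$ is a fixed compact set. The $4n^2$ entries of such an element have bounded denominators, and they are $O(\|g\|^2)$ because $\|g^{-1}\|=\|g\|$. Therefore $L=O(\mathrm{ht}(f(z))^{8n^2})$.

By \eqref{decay} and \eqref{schwarz}, the coefficients of $f^*\omega$ in the coordinates $w_1,\dots,w_k,z_{k+1},\dots,z_m$ are now $O(L^{-N})$ for every $N$. Those of $\beta$ grow at most like a power of $L$. So the coefficients of both forms in the statement are
\[ O\Big(L^{-N}\Big(1+\sum_{j>k}\big|\log|z_j|\big|\Big)\Big) \]
for every $N$. For $N>k$, this is integrable over the part of our region where $0\le\operatorname{Re}w_j\le1$.
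\end{proof}

We shall combine the lemma with the following cut-off functions on $Z$. Let $\rho\in E^0(Z)$ be minus the logarithm of the norm of the canonical section of $\mathcal{O}(D)$, for a smooth metric on this line bundle over $\overline Z$. Choose a smooth compactly supported $\chi:\R\to[0,1]$ equal to $1$ near $0$, and put $\chi_R=\chi(\rho/R)$. Then $\chi_R$ has compact support in $Z$ and tends to $1$ as $R\to\infty$. By the chain rule, $\partial\chi_R$, $\dbar\chi_R$ and $\partial\dbar\chi_R$ are combinations of the fixed logarithmic forms $\partial\rho$, $\dbar\rho$, $\partial\dbar\rho$ and $\partial\rho\wedge\dbar\rho$, with coefficients that are uniformly $O(1/R)$. If $\delta_R$ is one of these three derivatives and $\beta\in E^*(Z)$ has the appropriate degree, Lemma \ref{conv} therefore gives
\begin{equation}\label{cutoff}
\int_Z\delta_R\wedge\beta\wedge f^*\omega\longrightarrow0,\qquad\int_Z\log|\lambda|\,\delta_R\wedge\beta\wedge f^*\omega\longrightarrow0.
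\end{equation}

\subsection{A pairing on Deligne--Beilinson cohomology}

\begin{lemma}\label{pairing}
Let $f:Z\to X$ be a proper morphism of varieties with $\dim Z=d$. Then
\[ I_Z(\phi,\alpha)=\frac1{(2\pi i)^c}\int_Z\alpha\wedge f^*\omega \]
defines a linear map $I_Z:\HD^{d+1}(Z,\R(t))\to\CC$.
\end{lemma}

\begin{proof}
The integral converges by Lemma \ref{conv}. We must show that it vanishes when $\alpha=\pi_{t-1}\psi-d\beta$ with $\psi\in F^t$. As $t+c>d$, both $\psi\wedge f^*\omega$ and $\bar\psi\wedge f^*\omega$ are zero by \eqref{type}. By Stokes' theorem and \eqref{cutoff},
\[ \int_Zd\beta\wedge f^*\omega=\lim_{R\to\infty}\int_Z\chi_R\,d(\beta\wedge f^*\omega)=-\lim_{R\to\infty}\int_Zd\chi_R\wedge\beta\wedge f^*\omega=0.\qedhere \]
\end{proof}

\begin{lemma}\label{reciprocity}
Let $f:M\to X$ be a proper morphism of varieties with $\dim M=d+1$. Let $\lambda$ be a rational function on $M$ with divisor $\sum_km_kZ_k$, where each $Z_k$ is smooth. For every $x\in\HD^{d+1}(M,\R(t))$,
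\[ \sum_km_k\,I_{Z_k}(x|_{Z_k})=0. \]
\end{lemma}

\begin{proof}
Represent $x$ by $(\phi,\alpha)$ and put $\theta=\alpha\wedge f^*\omega$. Since $d\alpha=\frac12(\phi\pm\bar\phi)$ and $d\bar\phi=0$,
\[ \partial\dbar\alpha=\partial d\alpha=\tfrac12\big(\partial\phi\mp\overline{\partial\phi}\big). \]
Here $\partial\phi\in F^{t+1}$ and $t+1+c>\dim M$. So \eqref{type} gives $\partial\dbar\theta=\partial\dbar\alpha\wedge f^*\omega=0$.

The Poincar\'e--Lelong formula \cite[Chapter 3, \S 2]{GH}, applied to the smooth compactly supported form $\chi_R\theta$ on $M$, reads
\[ \sum_km_k\int_{Z_k}\chi_R\theta=\frac i\pi\int_M\log|\lambda|\;\partial\dbar(\chi_R\theta). \]
As $\partial\dbar\theta=0$, we have
\[ \partial\dbar(\chi_R\theta)=\big(\partial\dbar\chi_R\wedge\alpha+\partial\chi_R\wedge\dbar\alpha-\dbar\chi_R\wedge\partial\alpha\big)\wedge f^*\omega, \]
so the right hand side tends to $0$ by \eqref{cutoff}. The left hand side tends to $\sum_km_k\int_{Z_k}\theta$, by Lemma \ref{conv} and dominated convergence.
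\end{proof}

\subsection{Integral expression for the pairing}

\begin{theorem}\label{adjunction}
Let $a\in\HM^\eps(Y,\Q(\eps))$, and let $(\xi',\xi)$ represent $\rD(a)$. Then
\[ I_X(\rD(\iota_*a))=\int_Y\xi\wedge\iota^*\omega. \]
\end{theorem}

\begin{proof}
Let $M$ be the blow-up of $X\times\PP^1$ along $Y\times\{0\}$, let $f:M\to X$ be the projection, which is proper, and let $\lambda$ be the coordinate on $\PP^1$. We recall the geometry of $M$ from \cite[\S 5.1]{Ful}. One has
\[ \operatorname{div}\lambda=P+B-X_\infty, \]
where $X_\infty=X\times\{\infty\}$, $B$ is the blow-up of $X$ along $Y$, and $\varpi:P\to Y$ is the projective completion of the normal bundle of $Y$. The fibres of $\varpi$ are $\PP^c$, and $f|_P=\iota\circ\varpi$. The strict transform of $Y\times\PP^1$ is a closed embedding $j:Y\times\PP^1\to M$. It misses $B$, it meets $X_\infty$ transversally in $Y$, and it meets $P$ transversally in the zero section $s:Y\to P$.

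Let $b=j_*\mathrm{pr}_Y^*a\in\HM^{d+1}(M,\Q(t))$. By (M1) and (M2), and because $a=s^*\varpi^*a$,
\[ b|_{X_\infty}=\iota_*a,\qquad b|_B=0,\qquad b|_P=s_*a=\varpi^*a\cup s_*1. \]
Lemma \ref{reciprocity} for $x=\rD(b)$, together with (R1), gives
\[ I_X(\rD(\iota_*a))=I_P\big(\varpi^*\rD(a)\cup\rD(s_*1)\big). \]

Represent $\rD(s_*1)$ by $(\eta,\sigma)$. By \eqref{cup}, the second component of the product on the right is
\[ \varpi^*\xi\wedge\pi_c\eta+(-1)^\eps\varpi^*(\pi_\eps\xi')\wedge\sigma. \]
The form $\xi\wedge\iota^*\omega$ has degree $\eps-1+d=2\dim Y$. So $\pi_\eps\xi'\wedge\iota^*\omega$ is zero for reasons of degree, and the second term contributes nothing. The zero section meets each fibre of $\varpi$ transversally in one point. By (R3), the integral of $\eta$ over each fibre is $(2\pi i)^c$, and hence so is that of $\pi_c\eta$. Fubini's theorem, which applies by Lemma \ref{conv}, now yields
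\[ I_X(\rD(\iota_*a))=\frac1{(2\pi i)^c}\int_P\varpi^*(\xi\wedge\iota^*\omega)\wedge\pi_c\eta=\int_Y\xi\wedge\iota^*\omega.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The linear form $\langle\;\,,\omega_\Psi\rangle$ is the map $I_X$ of Lemma \ref{pairing}, restricted to $\HD^{d+1}(X/\R,\R(t))$ and tensored with $\Qbar$. The formula is Theorem \ref{adjunction}, extended $\Qbar$-linearly and applied to the class $a$ of Definition \ref{eis}. Convergence is Lemma \ref{conv}.
\end{proof}

\begin{remark}\label{compare}
We compare our conventions with those of \cite{CLR}.
\begin{enumerate}
\item On the class of a logarithmic pair $(\phi,\alpha)$, the linear form of \cite{CLR} takes the value $T_\alpha(\omega)=(2\pi i)^{-d}\int_X\alpha\wedge\omega$. It is thus ours multiplied by $(2\pi i)^{-\dim Y}$. The same constant enters the current $T_\xi$ on $Y$, and it is not displayed in \cite[Theorem 1.1]{CLR}. With our normalisation the formula holds exactly as printed there.
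\item The condition on $(p,q)$ is imposed in \cite[\S 3.7]{CLR} but is not repeated in the introduction of that paper. For the other types $\max(p,q)\geq t>\dim Y$, so $\iota^*\omega=0$. Our pairing involves only the components of $\alpha$ whose two degrees are less than $t$, and their product with such an $\omega$ is zero. With the pairing written in terms of these components, the theorem holds for the other types too, both sides being zero.
\end{enumerate}
\end{remark}

\subsection{The adelic integrals}\label{adelic}

This last step is the same as in \cite[\S 3.8]{CLR}. Suppose that $n\equiv0,3\pmod4$, so that $\eps=1$ and $\dim Y=c=d/2$. Let $X_0\in\bigwedge^c\mathfrak{p}^+\otimes\bigwedge^c\mathfrak{p}^-$ generate the top exterior power of the complexified tangent space at $0$ of the symmetric space of $\HH$. As $\tau$ is irreducible, the $\tau$-component of $X_0$ equals $A.X_\tau$ for some $A\in\mathcal{U}(\operatorname{Lie}(K_\infty)_\CC)\subset\mathcal{U}(\mathfrak{g}_\CC)$, where $\mathfrak{g}=\operatorname{Lie}\GG(\R)$. Fix a Haar measure $dh$ on $\HH(\A)$. Write $h_1\in\GL_2(\A)$ for the first component of $h\in\HH(\A)$, and $Z_\GG$ for the centre of $\GG$.

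\begin{proof}[Proof of Theorem \ref{mainadelic}]
By equivariance, $\omega_\Psi(X_0)=A.\Psi$. By \eqref{KLF}, the value of the top degree form $\xi\wedge\iota^*\omega_\Psi$ on $X_0$ is therefore the function $h\mapsto E(h_1,\Phi,0)(A.\Psi)(h)$. The integral of the form over $Y$ equals the integral of this function over $\HH(\Q)Z_\GG(\R)^+\backslash\HH(\A)$, up to a non-zero factor which depends only on $V$ and on the normalisations of $X_0$ and $dh$. The function is invariant under $Z_\GG(\A)$, and $Z_\GG(\Q)Z_\GG(\R)^+\backslash Z_\GG(\A)$ is compact. So dividing by $Z_\GG(\A)$ only changes the factor by a volume, and Theorem \ref{main} gives the result.
\end{proof}

\end{document}
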